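\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{assumption}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\wP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\dom}{\mathcal O}
\newcommand{\dl}{\mathrm d}
\newcommand{\hs}{\mathcal L_2}
\newcommand{\ten}{\mathbin{\hat\otimes}}
\newcommand{\jx}{\langle\xi\rangle}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}

\title{A Short Proof of the Corner Decomposition for the
Stochastic Heat Equation on a Polygonal Domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

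\begin{document}
\maketitle

\begin{abstract}
Lindner showed that the solution of the semilinear stochastic heat equation on a
non-convex polygon is the sum of a part with two square integrable spatial
derivatives and an explicit corner singularity, both of negative Sobolev order in
time. We give a short proof of the full theorem. The coefficient of the
singularity is obtained by applying the coefficient functional of the Poisson
problem to time averages of the solution. Its regularity follows from one
dilation of the corner and It\^o's isometry. No complex analysis is needed, and
the only result taken from the theory of corner singularities is the classical
one for the Poisson problem. The proof also shows that the coefficient is
supported in the time interval of the equation.
\end{abstract}

\section{Introduction}

Let $A=-\Delta$ be the Dirichlet Laplacian on a bounded polygon
$\dom\subset\R^2$, and let $0<T<\infty$. This paper concerns the equation
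\begin{equation}\label{SHE}
\dl u(t)=\big[-Au(t)+F(u(t))\big]\dl t+G(u(t))\,\dl W(t),\quad t\in[0,T],
\qquad u(0)=u_0,
\end{equation}
with Lipschitz coefficients $F$, $G$ and a trace class Wiener process $W$.

A re-entrant corner limits the Sobolev regularity of solutions even when there is
no noise. For deterministic equations the singular terms are known explicitly;
see Grisvard \cite{Gri85,Gri87,Gri92}. Stochastic equations have mostly been
treated in weighted Sobolev spaces, beginning with Krylov \cite{Kry94} for smooth
domains. For angles and polygons see Cioica-Licht, Kim, Lee and Lindner
\cite{CKLL18} and Cioica-Licht, Kim and Lee \cite{CKL19}. The weights control the
growth of derivatives at a corner, but do not single out the singular term.

That term was identified by Lindner \cite[Theorem~3.3]{Lin14}. Suppose that
$\dom$ has one re-entrant corner, of angle $\pi/\alpha$, and let $S$ be a
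localized version of $r^\alpha\sin(\alpha\theta)$. His theorem says that, for
every $s>1/2$, the extension $u_+$ of $u$ by zero to all times satisfies
\[
u_+=u_{+,\mathrm R}+\Phi*E_0\,S,\qquad
u_{+,\mathrm R}\in H^{-s}(\R)\ten H^2(\dom),\quad
\Phi\in H^{(1-\alpha)/2-s}(\R),
\]
with mean square estimates and an explicit kernel $E_0$. The proof in
\cite{Lin14}, the only one known to us, starts from the Laplace transform in
time. The noise is realized as a random Hilbert--Schmidt operator on $H^s(0,T)$,
which gives pathwise bounds for the transformed data. Grisvard's
parameter-dependent estimate for the Helmholtz equation is then quoted. Finally,
the two parts are shown to be holomorphic, and are transformed back by a
Paley--Wiener theorem.

Our proof rests on three observations. Let $\ell(w)$ be the coefficient of $S$ in
a function $w\in D(A)$.
\begin{enumerate}
\item Although $u(t)$ need not lie in $D(A)$, its averages against smooth
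functions of time do. So $\Phi$ can be \emph{defined} by
$\langle\Phi,\phi\rangle=\ell\big(\int_0^T\phi(t)u(t)\,\dl t\big)$. Its support
is then evident, and the Paley--Wiener theorem and the holomorphy of the two
parts are not needed.
\item Dilating the corner by a factor $\rho$ multiplies $\ell$ by $\rho^\alpha$.
This turns the mere boundedness of $\ell$ on $D(A)$ into the required Helmholtz
estimate, which we therefore prove instead of quoting.
\item By It\^o's isometry, the Fourier transform of the data has a second moment
that is bounded uniformly in the frequency $\xi$. Since $(1+\xi^2)^{-s}$ is
integrable, Tonelli's theorem replaces the operator-valued construction and the
pathwise bounds.
\end{enumerate}

Several ingredients have earlier sources. The transformation in time, the
functions $e^{-r\sqrt z}S$ and the Helmholtz estimate itself are due to Grisvard
\cite{Gri87,Gri92}, and their use for \eqref{SHE} is due to Lindner. Our formula
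\eqref{Hversion} for the transformed data is essentially the one in
\cite[Remark~5.6]{Lin14}. Trading a spectral parameter for a dilation is a
familiar device in elliptic theory, and Besov space bounds for corner
coefficients, related to our Lemma~\ref{dilation}, are proved by Melenk and Rojik
\cite{MelRoj24}. That time integrals of weak solutions lie in the domain of the
generator is standard in semigroup theory, cf.\ Ball \cite{Bal77}. The third
observation is the usual computation of the Sobolev regularity of white noise;
see Veraar \cite{Ver11} for finer results of this kind. What is new here is the
resulting proof. It uses none of the lemmas of \cite{Lin14}.

Section~\ref{sec:setting} fixes the setting, and Section~\ref{sec:main} states
the theorem. The deterministic estimates are proved in Section~\ref{sec:aux} and
the theorem in Section~\ref{sec:proof}. Appendix~\ref{app:tensor} verifies an
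elementary fact about tensor products, and Appendix~\ref{app:general} covers
several re-entrant corners.

\medskip
\noindent\textbf{Notation and Conventions.}
Function spaces are complex unless marked otherwise. We write $\|\cdot\|$ for the
norm of $L_2(\dom)$, and $(f,g)=\int_\dom fg\,\dl x$ for the \emph{bilinear}
pairing. Angle brackets with two entries denote the action of a distribution in
time on a test function. The Fourier transform in time is
$\hat f(\xi)=\int e^{-i\xi t}f(t)\,\dl t$. We put $\jx=(1+\xi^2)^{1/2}$ and
$\mu_\sigma(\dl\xi)=\jx^{2\sigma}\dl\xi$, so that $f\mapsto\hat f$ is an
isomorphism from $H^\sigma(\R)$ onto $L_2(\mu_\sigma)$ for every $\sigma\in\R$.
Square roots have nonnegative real part. Constants $C$ may change from line to
line. They depend only on $s$, $T$, $\dom$ and the cut-off function $\eta$
introduced below, unless stated otherwise.

\section{Setting and assumptions}\label{sec:setting}

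\subsection{Stochastic heat equation}

Let $\dom\subset\R^2$ be a bounded, simply connected open polygon, lying on one
side of its boundary. The operator $A=-\Delta$ with domain
$D(A)=\{w\in H^1_0(\dom):\Delta w\in L_2(\dom)\}$ is self-adjoint and commutes
with complex conjugation. For $w\in D(A)$ we have
\begin{equation}\label{energy}
\|\nabla w\|^2\le\|Aw\|\,\|w\|,\qquad \|w\|_{H^1(\dom)}\le C\|Aw\|.
\end{equation}
We give $D(A)$ the norm $\|Aw\|$, which makes it a separable Hilbert space.

We work on a complete probability space $(\Omega,\mathcal A,\wP)$ with a normal
filtration $(\cF_t)_{t\in[0,T]}$, and $L_2(\Omega;X)$ stands for
$L_2(\Omega,\cF_T,\wP;X)$. Let $W$ be an $(\cF_t)$-Wiener process in a real
separable Hilbert space, with reproducing kernel space $U_0$. Let $\hs$ be the
space of Hilbert--Schmidt operators from $U_0$ to $L_2(\dom;\R)$. The hypotheses
are those of \cite{Lin14}.

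\begin{assumption}\label{ass:data}
The maps $F:L_2(\dom;\R)\to L_2(\dom;\R)$ and $G:L_2(\dom;\R)\to\hs$ are
Lipschitz. The initial value $u_0$ is real and $\cF_0$-measurable, and
$\E\|u_0\|_{H^1_0(\dom)}^2+\E\|u_0\|^p<\infty$ for some $p>2$.
\end{assumption}

We use the standard solution theory; see \cite[Theorem~7.4]{DPZ92},
\cite[Theorem~4.2]{KruLar12} and \cite[Theorem~9.15]{PesZab07}.
Equation~\eqref{SHE} has a unique mild solution $u$. It has a modification with
continuous paths in $L_2(\dom;\R)$, which we fix, and
\[
\E\sup_{t\le T}\|u(t)\|^2+\E\int_0^T\|u(t)\|_{H^1_0(\dom)}^2\,\dl t<\infty .
\]
The mild solution is also a weak solution. That is, if $N$ is a continuous
version of
\[
N(t)=\int_0^tF(u(\tau))\,\dl\tau+\int_0^tG(u(\tau))\,\dl W(\tau),
\]
then for each $t\in[0,T]$ and $\varphi\in D(A)$, almost surely,
\begin{equation}\label{weak}
\int_0^t(u(\tau),A\varphi)\,\dl\tau=(u_0+N(t)-u(t),\varphi).
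\end{equation}
Since $F$ and $G$ grow at most linearly, the quantity
\begin{equation}\label{M}
M=\E\Big(\|u_0\|^2+\|u(T)\|^2+\int_0^T\|F(u(t))\|^2\,\dl t
+\int_0^T\|G(u(t))\|_{\hs}^2\,\dl t\Big)
\end{equation}
is finite.

\subsection{The solution as an element of a tensor product}

Let $s\ge0$, and let $X$ be a separable Hilbert space continuously embedded in
$L_2(\dom)$. The space $H^{-s}(\R)\ten X$ consists of the bounded bilinear forms
$b$ on $H^s(\R)\times X'$ for which
\[
\|b\|_{H^{-s}(\R)\ten X}^2=\sum_{j,k}|b(\phi_j,\varphi_k)|^2<\infty,
\]
where $(\phi_j)$ and $(\varphi_k)$ are orthonormal bases. The space
$(H^s(0,T))'\ten X$ is defined likewise, with $H^s(0,T)$ in place of $H^s(\R)$.

Each $\varphi\in L_2(\dom)$ acts on $X$ by $(\cdot,\varphi)$, and these
functionals are dense in $X'$. Hence $b$ is determined by its values for smooth
$\phi$ and $\varphi\in L_2(\dom)$. Forms belonging to different values of $s$ or
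to different spaces $X$ are identified when these values agree. This gives the
natural embeddings between the tensor products.

The following lemma is Plancherel's theorem applied to each coordinate; see
Appendix~\ref{app:tensor}.

\begin{lem}\label{plancherel}
There is an isomorphism $b\mapsto\hat b$ from $H^{-s}(\R)\ten X$ onto
$L_2(\mu_{-s};X)$, with bounds depending only on $s$, such that
\begin{equation}\label{hatb}
\widehat{b(\cdot,\varphi)}(\xi)=(\hat b(\xi),\varphi)\quad\text{for a.e.\ }\xi,
\qquad\varphi\in L_2(\dom).
\end{equation}
This relation determines $\hat b$ almost everywhere. In particular, $\hat b$ does
not depend on the choice of $s$ and $X$.
\end{lem}

For a continuous function $\phi$ on $[0,T]$ and $z\in\C$, put
\[
u[\phi]=\int_0^T\phi(t)u(t)\,\dl t,\qquad U(z)=\int_0^Te^{-zt}u(t)\,\dl t .
\]
We regard $u$ and its extension by zero $u_+$ as the forms
$(\phi,\varphi)\mapsto\int_0^T\phi(t)(u(t),\varphi)\,\dl t$, with $\phi$ defined
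on $(0,T)$ and on $\R$, respectively. Up to a null set of $\Omega$, these forms
are the same for all measurable modifications of $u$. We have
$u_+\in L_2(\Omega;L_2(\R)\ten H^1_0(\dom))$ and $\hat u_+(\xi)=U(i\xi)$.

\section{Main result}\label{sec:main}

Until Appendix~\ref{app:general} we consider a single re-entrant corner.

\begin{assumption}\label{ass:corner}
Exactly one interior angle $\gamma$ of $\dom$ exceeds $\pi$. Its vertex is the
origin, near which $\dom$ is the sector $\{r>0,\ 0<\theta<\gamma\}$ in polar
coordinates.
\end{assumption}

Let $\alpha=\pi/\gamma\in(1/2,1)$. Fix a smooth real radial function $\eta$ that
is one near the origin and zero near all sides not meeting the origin. Set
\[
S=\eta\,r^\alpha\sin(\alpha\theta),\qquad
\psi_0=\eta\,r^{-\alpha}\sin(\alpha\theta),\qquad
v_0=\frac1\pi(\psi_0-\varphi_0),
\]
where $\varphi_0\in H^1_0(\dom)$ solves $\Delta\varphi_0=\Delta\psi_0$. Write
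$Y=H^2(\dom)\cap H^1_0(\dom)$. We take the following classical facts about the
Poisson problem from \cite[Theorem~1.4.5.3]{Gri85} and \cite[Chapter~2, in
particular Theorem~2.2.3 and Proposition~2.5.6]{Gri92}. They involve neither time
nor a parameter.

\begin{thm}[The Poisson problem]\label{poisson}
We have $D(A)=Y\oplus\C S$ and $S\notin H^{1+\alpha}(\dom)$. The coefficient of
$S$ in $w\in D(A)$ is
\[
\ell(w)=(Aw,v_0).
\]
Moreover, $\|w\|_{H^2(\dom)}\le C\|Aw\|$ for all $w\in Y$.
\end{thm}

Three more objects enter the statement. For $\xi\in\R$ let
\[
v(i\xi)=v_0-i\xi(i\xi+A)^{-1}v_0=A(i\xi+A)^{-1}v_0 .
\]
The kernel $E_0$ is given by
\[
E_0(t,x)=\frac{r}{2\sqrt\pi}\,t^{-3/2}e^{-r^2/(4t)}\quad(t>0),
\qquad E_0(t,x)=0\quad(t\le0).
\]
For each $x\in\dom$ it is a probability density in $t$, and
\begin{equation}\label{levy}
\int_0^\infty e^{-zt}E_0(t,x)\,\dl t=e^{-r\sqrt z},\qquad\Re z\ge0 .
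\end{equation}
This is \cite[29.3.82]{AbrSte64} for $\Re z>0$, and extends to $\Re z=0$ by
monotone and dominated convergence. For $\varphi\in L_2(\dom)$ we put
$e_\varphi(t)=\int_\dom E_0(t,x)S(x)\varphi(x)\,\dl x$. By Fubini's theorem,
$e_\varphi\in L_1(\R)$. Finally, the transformed data are
\begin{equation}\label{H}
H(z)=\int_0^Te^{-zt}F(u(t))\,\dl t+\int_0^Te^{-zt}G(u(t))\,\dl W(t)
-e^{-zT}u(T)+u_0,\qquad z\in\C.
\end{equation}
Integration by parts in $\int_0^Te^{-zt}\,\dl N(t)$ gives, almost surely for each
$z$,
\begin{equation}\label{Hversion}
H(z)=u_0+e^{-zT}\big(N(T)-u(T)\big)+z\int_0^Te^{-zt}N(t)\,\dl t .
\end{equation}
We use this version of $H$, whose paths are entire functions. Any other
continuous version is indistinguishable from it.

\begin{thm}\label{main}
Let Assumptions \ref{ass:data} and \ref{ass:corner} hold, and let $s>1/2$. There
are
\begin{gather*}
u_{+,\mathrm R}\in L_2\big(\Omega;H^{-s}(\R)\ten H^2(\dom)\big)\cap
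L_2\big(\Omega;H^{-s}(\R)\ten H^1_0(\dom)\big),\\
\Phi\in L_2\big(\Omega;H^{(1-\alpha)/2-s}(\R)\big)
\end{gather*}
with the following properties.
\begin{enumerate}
\item[(i)] For every $\omega$, $\supp\Phi(\omega)\subset[0,T]$.
\item[(ii)] For every $\omega$, the form
\[
(\Phi*E_0\,S)(\omega)(\phi,\varphi)=\langle\Phi(\omega)*e_\varphi,\phi\rangle,
\qquad\phi\in H^s(\R),\ \varphi\in L_2(\dom),
\]
is well defined and extends to an element of $H^{-s}(\R)\ten H^1_0(\dom)$. In
$L_2\big(\Omega;H^{-s}(\R)\ten H^1_0(\dom)\big)$ we have
\[
u_+=u_{+,\mathrm R}+\Phi*E_0\,S .
\]
\item[(iii)] Whenever $\Phi(\omega)\ne0$,
\[
(\Phi*E_0\,S)(\omega)\notin\bigcup_{q\ge0}H^{-q}(\R)\ten H^{1+\alpha}(\dom).
\]
\item[(iv)] Almost surely, $\langle\Phi,\phi\rangle=\ell(u[\phi])$ for all
$\phi\in C^\infty(\R)$, and
\[
\hat\Phi(\xi)=\big(H(i\xi),v(i\xi)\big)\qquad\text{for all }\xi\in\R .
\]
\item[(v)] With $M$ as in \eqref{M} and $C=C(s,T,\dom,\eta)$,
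\[
\E\Big(\|u_{+,\mathrm R}\|_{H^{-s}(\R)\ten H^2(\dom)}^2
+\|\Phi\|_{H^{(1-\alpha)/2-s}(\R)}^2\Big)\le CM .
\]
\end{enumerate}
\end{thm}

\begin{rem}
This contains every assertion of \cite[Theorem~3.3]{Lin14}, where the pairing in
(iv) is written as the inner product of $H(i\xi)$ and $\overline{v(i\xi)}$. Two
conclusions are slightly stronger. The support of $\Phi$ lies in $[0,T]$ rather
than in $[0,\infty)$. Also, (v) has $\int_0^T\|G(u(t))\|_{\hs}^2\dl t$ in place
of $\sup_{t\le T}\|G(u(t))\|_{\hs}^2$.
\end{rem}

The version on the interval $(0,T)$, which is \cite[Corollary~3.5]{Lin14},
follows quickly.

\begin{cor}
Let $\mathcal E:H^s(0,T)\to H^s(\R)$ be a bounded linear extension operator, and
put
\[
u_{\mathrm R}(\phi,\varphi)=u_{+,\mathrm R}(\mathcal E\phi,\varphi),\qquad
u_{\mathrm S}(\phi,\varphi)=(\Phi*E_0\,S)(\mathcal E\phi,\varphi).
\]
Both belong to $L_2\big(\Omega;(H^s(0,T))'\ten H^1_0(\dom)\big)$, their sum is
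$u$, and
\[
\E\|u_{\mathrm R}\|_{(H^s(0,T))'\ten H^2(\dom)}^2\le C\|\mathcal E\|^2M .
\]
Almost surely, the three conditions $\Phi=0$, $u_{\mathrm S}=0$ and
$u_{\mathrm S}\in\bigcup_{q\ge0}(H^q(0,T))'\ten H^{1+\alpha}(\dom)$ are
equivalent.
\end{cor}

\begin{proof}
Composition with $\mathcal E$ increases a Hilbert--Schmidt norm by at most the
factor $\|\mathcal E\|$, and $u_+(\mathcal E\phi,\varphi)=u(\phi,\varphi)$. This
proves everything except the equivalence. Each of the first two conditions
implies the next. Suppose that the third holds, with $q\ge s$ without loss of
generality. Then $u=u_{\mathrm R}+u_{\mathrm S}$ lies in
$(H^q(0,T))'\ten H^{1+\alpha}(\dom)$, so $u[\phi]\in H^{1+\alpha}(\dom)$ for all
smooth $\phi$. By (iv), $u[\phi]-\langle\Phi,\phi\rangle S\in Y$. Since
$S\notin H^{1+\alpha}(\dom)$, this forces $\langle\Phi,\phi\rangle=0$.
\end{proof}

\section{Auxiliary results}\label{sec:aux}

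\subsection{A dilation inequality}

\begin{lem}\label{dilation}
For all $w\in D(A)$ and $0<\rho\le1$,
\[
|\ell(w)|\le C\rho^{1-\alpha}\big(\|Aw\|+\rho^{-2}\|w\|\big).
\]
\end{lem}

\begin{proof}
Choose a disc $B$ centred at the origin such that $K=\dom\cap B$ is a circular
sector on which $\eta=1$. Choose $\chi\in C_0^\infty(B)$ equal to one near the
origin. Define
\[
(T_\rho w)(x)=\chi(x)\,w(\rho x)\quad(x\in K),\qquad
T_\rho w=0\quad\text{on }\dom\setminus K .
\]
The operator $T_\rho$ preserves $H^1_0(\dom)$ and $H^2(\dom)$, hence $Y$. By
homogeneity, $T_\rho S=\rho^\alpha\chi S$, and $S-\chi S\in Y$. Applying $T_\rho$
to the decomposition of $w$ in Theorem~\ref{poisson}, we obtain
\[
T_\rho w\in D(A),\qquad\ell(T_\rho w)=\rho^\alpha\ell(w).
\]
On $K$ we have
\[
\Delta T_\rho w=\rho^2\chi\,(\Delta w)(\rho\,\cdot)
+2\rho\,\nabla\chi\cdot(\nabla w)(\rho\,\cdot)+(\Delta\chi)\,w(\rho\,\cdot),
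\]
and $\|f(\rho\,\cdot)\|_{L_2(K)}\le\rho^{-1}\|f\|$ for all $f\in L_2(\dom)$.
Therefore
\[
\rho^\alpha|\ell(w)|\le\|v_0\|\,\|AT_\rho w\|
\le C\big(\rho\|Aw\|+\|\nabla w\|+\rho^{-1}\|w\|\big).
\]
By \eqref{energy}, $2\|\nabla w\|\le\rho\|Aw\|+\rho^{-1}\|w\|$, and the claim
follows.
\end{proof}

\subsection{The Helmholtz equation on the imaginary axis}

For $\xi\in\R$ put $S_\xi=e^{-r\sqrt{i\xi}}\,S$.

\begin{lem}\label{Sxi}
We have $S_\xi-S\in Y$. The map $\xi\mapsto S_\xi\in D(A)$ is continuous, and
\[
\|AS_\xi\|\le C\jx^{(1-\alpha)/2}.
\]
\end{lem}

\begin{proof}
Let $k=\sqrt{i\xi}$, so that $|k|^2=|\xi|$ and $\Re k=|k|/\sqrt2$. Since
$e^{-kr}$ is Lipschitz, $S_\xi\in H^1_0(\dom)$. The derivatives of order $j\le2$
of $S$ are $O(r^{\alpha-j})$. For fixed $k$, those of $e^{-kr}-1$ are
$O(r^{1-j})$. So the derivatives of $S_\xi-S$ up to order two are
$O(r^{\alpha-1})$, and thus square integrable. Hence $S_\xi-S\in Y$.

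The product rule gives
\[
\Delta S_\xi=e^{-kr}\big(\Delta S-2k\,\partial_rS-kr^{-1}S+k^2S\big).
\]
The function $\Delta S$ is bounded, because $S$ is harmonic near the origin. It
follows that
\[
|\Delta S_\xi|\le C+Ce^{-|k|r/\sqrt2}\big(|k|\,r^{\alpha-1}+|k|^2r^\alpha\big).
\]
Continuity in $\xi$ follows by dominated convergence. For $k\neq0$, the
substitution $y=|k|r$ yields
\[
\|AS_\xi\|^2\le C+C|k|^{2-2\alpha}\int_0^\infty
e^{-\sqrt2\,y}\big(y^{2\alpha-1}+y^{2\alpha+1}\big)\,\dl y\le C\jx^{1-\alpha}.
\]
For $k=0$ the bound is clear.
\end{proof}

\begin{prop}\label{helmholtz}
Let $\xi\in\R$, $w\in D(A)$ and $g=(i\xi+A)w$. Then $\ell(w)=(g,v(i\xi))$, the
function $w-\ell(w)S_\xi$ lies in $Y$, and
\[
\|w-\ell(w)S_\xi\|_{H^2(\dom)}+\|\ell(w)S_\xi\|_{H^1(\dom)}
+\jx^{(1-\alpha)/2}|\ell(w)|\le C\|g\| .
\]
\end{prop}

\begin{proof}
The operator $A(i\xi+A)^{-1}$ is symmetric for the bilinear pairing, so
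\[
\ell(w)=(A(i\xi+A)^{-1}g,v_0)=(g,v(i\xi)).
\]
Self-adjointness gives $\|g\|^2=\|Aw\|^2+\xi^2\|w\|^2$. With \eqref{energy} we
get $\|Aw\|+\jx\|w\|\le C\|g\|$. Lemma~\ref{dilation} with $\rho=\jx^{-1/2}$ now
shows that
\[
|\ell(w)|\le C\jx^{-(1-\alpha)/2}\|g\| .
\]
Lemma~\ref{Sxi} then gives $\|A(\ell(w)S_\xi)\|\le C\|g\|$, which bounds the
$H^1$-norm by \eqref{energy}. Finally, $\ell(S_\xi)=1$, so $w-\ell(w)S_\xi\in Y$.
By Theorem~\ref{poisson}, its $H^2$-norm is at most
$C\|Aw\|+C\|A(\ell(w)S_\xi)\|\le C\|g\|$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\subsection{Time averages and the transformed equation}

\begin{lem}\label{averages}
Almost surely, $\phi\mapsto u[\phi]$ is a bounded linear map from $C^1([0,T])$ to
$D(A)$, and $(z+A)U(z)=H(z)$ for all $z\in\C$.
\end{lem}

\begin{proof}
Let $V(t)=\int_0^tu(\tau)\,\dl\tau$. Apply \eqref{weak} for rational $t$ and for
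$\varphi=A^{-1}h$, with $h$ in a countable dense subset of $L_2(\dom)$. By
continuity of the paths, almost surely
\[
V(t)=A^{-1}\big(u_0+N(t)-u(t)\big)\qquad\text{for all }t\in[0,T].
\]
In particular, $V\in C([0,T];D(A))$. The first claim now follows from
\[
u[\phi]=\phi(T)V(T)-\int_0^T\phi'(t)V(t)\,\dl t .
\]
Taking $\phi(t)=e^{-zt}$, applying $A$ and using \eqref{Hversion}, we find
\begin{align*}
AU(z)&=e^{-zT}\big(u_0+N(T)-u(T)\big)
+z\int_0^Te^{-zt}\big(u_0+N(t)-u(t)\big)\,\dl t\\
&=H(z)-zU(z).\qedhere
\end{align*}
\end{proof}

\begin{lem}\label{moment}
We have $\E\int_\R\|H(i\xi)\|^2\,\mu_{-s}(\dl\xi)\le CM$.
\end{lem}

\begin{proof}
Fix $\xi\in\R$ and take $z=i\xi$ in \eqref{H}. It\^o's isometry, applied to the
real and imaginary parts, gives
\[
\E\Big\|\int_0^Te^{-i\xi t}G(u(t))\,\dl W(t)\Big\|^2
=\E\int_0^T\|G(u(t))\|_{\hs}^2\,\dl t .
\]
Using the Cauchy--Schwarz inequality for the term with $F$, we obtain
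$\E\|H(i\xi)\|^2\le4\max(1,T)M$. The version \eqref{Hversion} is jointly
measurable, and $\mu_{-s}$ is a finite measure because $s>1/2$. Tonelli's theorem
completes the proof.
\end{proof}

\subsection{Decomposition at each frequency}

Fix a set $\Omega_0\in\cF_T$ of probability one on which the conclusions of
Lemma~\ref{averages} hold and $\int\|H(i\xi)\|^2\mu_{-s}(\dl\xi)$ is finite. All
objects defined below are set to zero outside $\Omega_0$. On $\Omega_0$ define
\[
\langle\Phi,\phi\rangle=\ell(u[\phi]),\qquad\phi\in C^\infty(\R).
\]
By Lemma~\ref{averages}, $\Phi$ is a distribution. Its support lies in $[0,T]$,
since $u[\phi]$ depends only on $\phi|_{[0,T]}$. The Fourier transform of a
compactly supported distribution is obtained by applying it to $e^{-i\xi t}$
\cite[Theorem~7.1.14]{Hor90}. Lemma~\ref{averages} and
Proposition~\ref{helmholtz} therefore give
\[
\hat\Phi(\xi)=\ell(U(i\xi))=\big(H(i\xi),v(i\xi)\big).
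\]
This proves (i) and (iv).

Next, define on $\Omega_0$
\[
U_{\mathrm S}(\xi)=\hat\Phi(\xi)S_\xi,\qquad
U_{\mathrm R}(\xi)=U(i\xi)-U_{\mathrm S}(\xi).
\]
By Proposition~\ref{helmholtz} with $w=U(i\xi)$, we have
$U_{\mathrm R}(\xi)\in Y$ and
\begin{equation}\label{key}
\|U_{\mathrm R}(\xi)\|_{H^2(\dom)}^2+\|U_{\mathrm S}(\xi)\|_{H^1(\dom)}^2
+\jx^{1-\alpha}|\hat\Phi(\xi)|^2\le C\|H(i\xi)\|^2 .
\end{equation}
As $D(A)$-valued functions, $U(i\xi)=(i\xi+A)^{-1}H(i\xi)$ and $S_\xi$ are
continuous in $\xi$ and $\cF_T$-measurable in $\omega$. Hence $\hat\Phi$,
$U_{\mathrm S}$ and $U_{\mathrm R}$ are jointly measurable, with values in $\C$,
$H^1_0(\dom)$ and $Y$, respectively.

\subsection{Inverse transform}

Integrate \eqref{key} against $\mu_{-s}$. For every $\omega$ we get
\begin{gather*}
U_{\mathrm R}\in L_2(\mu_{-s};H^2(\dom))\cap L_2(\mu_{-s};H^1_0(\dom)),\\
U_{\mathrm S}\in L_2(\mu_{-s};H^1_0(\dom)),\qquad
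\hat\Phi\in L_2(\mu_{(1-\alpha)/2-s}).
\end{gather*}
By Fubini's theorem and separability, these are $\cF_T$-measurable random
elements of the spaces shown. By Lemma~\ref{moment}, their second moments are at
most $CM$. Using Lemma~\ref{plancherel}, let $u_{+,\mathrm R}$ and
$u_{+,\mathrm S}$ be the forms with Fourier transforms $U_{\mathrm R}$ and
$U_{\mathrm S}$. Then $u_{+,\mathrm R}$ and $\Phi$ lie in the asserted spaces,
and (v) holds. Since $\hat u_+=U_{\mathrm R}+U_{\mathrm S}$ almost surely,
\[
u_+=u_{+,\mathrm R}+u_{+,\mathrm S}\qquad\text{in }
L_2\big(\Omega;H^{-s}(\R)\ten H^1_0(\dom)\big).
\]

To identify $u_{+,\mathrm S}$, let $\varphi\in L_2(\dom)$. By \eqref{levy} and
Fubini's theorem, $\hat e_\varphi(\xi)=(S_\xi,\varphi)$. As $\Phi$ has compact
support and $e_\varphi\in L_1(\R)$, the convolution theorem
\cite[Theorem~7.1.15]{Hor90} gives
\[
\widehat{\Phi*e_\varphi}(\xi)=\hat\Phi(\xi)\,(S_\xi,\varphi)
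=(U_{\mathrm S}(\xi),\varphi).
\]
By \eqref{hatb}, $\Phi*e_\varphi=u_{+,\mathrm S}(\cdot,\varphi)\in H^{-s}(\R)$.
Thus $\Phi*E_0\,S=u_{+,\mathrm S}$ for every $\omega$, which proves (ii).

Finally, suppose that
$u_{+,\mathrm S}(\omega)\in H^{-q}(\R)\ten H^{1+\alpha}(\dom)$ for some $q\ge0$.
By Lemma~\ref{plancherel}, $\hat\Phi(\omega,\xi)S_\xi\in H^{1+\alpha}(\dom)$ for
almost all $\xi$. But no $S_\xi$ lies in $H^{1+\alpha}(\dom)$, because $S$ does
not and $S_\xi-S\in H^2(\dom)$. Hence $\Phi(\omega)=0$. This proves (iii), and
with it Theorem~\ref{main}.\qed

\appendix

\section{Tensor products and the Fourier transform}\label{app:tensor}

\begin{proof}[Proof of Lemma~\ref{plancherel}]
Let $(x_k)$ be an orthonormal basis of $X$, with dual basis $(x_k')$. By the
definition of the norm, $b\mapsto(b(\cdot,x_k'))_k$ is an isometry from
$H^{-s}(\R)\ten X$ onto $\ell_2(H^{-s}(\R))$. The scalar Fourier transform maps
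the latter space isomorphically onto $\ell_2(L_2(\mu_{-s}))$, with bounds
depending only on $s$. That space is identified with $L_2(\mu_{-s};X)$ by
$(f_k)\mapsto\sum_kf_kx_k$. Let $\hat b$ be the image of $b$ under these three
maps. The Fourier transform of $b(\cdot,x')$ equals $x'\circ\hat b$ for
$x'=x_k'$, and so for all $x'\in X'$ by linearity and continuity. This gives
\eqref{hatb}. Testing with countably many $\varphi$, dense in $L_2(\dom)$, shows
that \eqref{hatb} determines $\hat b$ almost everywhere.
\end{proof}

\section{Several re-entrant corners}\label{app:general}

The same argument proves the general statement \cite[Theorem~B.1]{Lin14}. Drop
Assumption~\ref{ass:corner}, and let $j\in J$ index the vertices with interior
angle $\gamma_j>\pi$. Put $\alpha_j=\pi/\gamma_j$. Define $S_j$, $S_{j,\xi}$,
$v_j(i\xi)$ and $E_j$ as before, using polar coordinates at the $j$-th vertex and
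cut-off functions $\eta_j$ with disjoint supports. In this setting
Theorem~\ref{poisson} reads \cite[Chapter~2]{Gri92}
\[
D(A)=Y\oplus\bigoplus_{j\in J}\C S_j,\qquad S_j\notin H^{1+\alpha_j}(\dom),
\]
where the coefficient of $S_j$ in $w$ is $\ell_j(w)=(Aw,v_j(0))$. The estimate on
$Y$ is unchanged.

\begin{thm}
Let Assumption~\ref{ass:data} hold and let $s>1/2$. There are $u_{+,\mathrm R}$
in the spaces of Theorem~\ref{main} and
$\Phi_j\in L_2(\Omega;H^{(1-\alpha_j)/2-s}(\R))$, $j\in J$, such that
\[
u_+=u_{+,\mathrm R}+\sum_{j\in J}\Phi_j*E_j\,S_j\qquad\text{in }
L_2\big(\Omega;H^{-s}(\R)\ten H^1_0(\dom)\big).
\]
For each $j$, assertions (i), (iii), (iv), (v) and the first sentence of (ii) in
Theorem~\ref{main} hold with $\Phi_j,\alpha_j,\ell_j,S_j,v_j,E_j$ in place of
$\Phi,\alpha,\ell,S,v,E_0$. The constant depends on $s$, $T$, $\dom$ and the
$\eta_j$.
\end{thm}

\begin{proof}
The operator $T_\rho$ at the $j$-th vertex annihilates $S_m$ for $m\ne j$,
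because the supports are disjoint. So $\ell_j(T_\rho w)=\rho^{\alpha_j}\ell_j(w)$,
and Lemma~\ref{dilation} holds for each $\ell_j$. Lemma~\ref{Sxi} applies to each
$S_{j,\xi}$. The proof of Proposition~\ref{helmholtz} then bounds each
$\ell_j(w)$, each $\ell_j(w)S_{j,\xi}$ and the remainder
$w-\sum_j\ell_j(w)S_{j,\xi}\in Y$ as before. Lemmas \ref{averages} and
\ref{moment} do not involve the corners. The rest of Section~\ref{sec:proof} now
applies to each $j$, with
\[
\langle\Phi_j,\phi\rangle=\ell_j(u[\phi]),\qquad
U_{\mathrm S,j}(\xi)=\hat\Phi_j(\xi)S_{j,\xi},\qquad
U_{\mathrm R}(\xi)=U(i\xi)-\sum_{j\in J}U_{\mathrm S,j}(\xi).\qedhere
\]
\end{proof}

\end{document}
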